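\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\Lin{\mathcal L}
\def\one{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}

\title{Accelerating fronts in monostable integro-differential equations:\\ what replaces the travelling wave?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the monostable equation $\partial_tu=J*u-u+f(u)$ when the tails of $J$ are too heavy for travelling waves to exist. The rate of acceleration of the front is known in many cases. We determine its shape.

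We first prove an alternative, valid for every kernel bounded below near the origin and every monostable $f$. Either a travelling wave exists, or invasions from front like or localized data flatten uniformly and approach $\theta(t-\tau(x))$, where $\theta'=f(\theta)$ and $\tau$ is the arrival time. When $f'(0)>0>f'(1)$, the same argument proves the stretching and Liouville conjectures of Garnier, Hamel and Roques, for convolution and for fractional dispersal.

We then consider algebraic, possibly anisotropic, tails and a weak Allee effect. In the whole acceleration regime and in every dimension, we obtain the limit profile of the front, its width and its instantaneous speed. We also show that any two localized invasions coincide asymptotically, up to a shift in time.
\end{abstract}

\section{Introduction}

This paper concerns the large time shape of solutions to
\begin{equation}\label{eq}
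\partial_t u=J*u-u+f(u),\qquad t>0,\ x\in\R^N .
\end{equation}
The unknown $u\in[0,1]$ is the density of a population whose individuals jump according to the probability density $J$. The growth term $f$ is monostable: it vanishes at $0$ and $1$ and is positive in between.

When $J$ is exponentially bounded, invasions are described by travelling waves \cite{W,CDM,Y}. A wave addresses two questions at once: where is the front, and what does it look like? When $J$ is not exponentially bounded and $f'(0)>0$, there is no wave \cite{Y} and the front accelerates \cite{G}. Its position has been studied in \cite{BGHP,FT,Hu}, and in \cite{CR} for the fractional Laplacian.

A weak Allee effect, $f(u)\sim ru^\beta$ with $\beta>1$, competes with the tails. For $N=1$ and $J(x)\asymp x^{-1-\sigma}$ at $+\infty$, $\sigma>1$, Alfaro and Coville \cite{AC} showed that waves disappear and acceleration occurs exactly when
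\begin{equation}\label{gamma}
\gamma:=\frac{\beta}{\sigma(\beta-1)}>1 .
\end{equation}
The fractional counterpart of the result on waves is due to Gui and Huan \cite{GuiH}. In \cite{AC} the position of the front is bounded by $Ct^\gamma$, and this exponent is conjectured to be sharp. This was confirmed by Bouin, Coville and Legendre \cite{BCL} for symmetric kernels, and by Zhang and Zlato\v s \cite{ZZ} for the fractional Laplacian. Logarithmic Allee effects are treated in \cite{BCZ}.

\medskip

These works deal with the first question, and much less is known about the second. Simulations suggest that accelerating fronts become flat. For nonincreasing solutions, Garnier, Hamel and Roques \cite{GHR} proved that the distance between two level sets is unbounded along a sequence of times. They conjectured that it tends to infinity \cite[Conjecture 3.2]{GHR}, and that entire solutions which are monotone in $x$ do not depend on $x$. Uniform flattening has been proved for KPP nonlinearities in two other settings: by Hamel and Roques \cite{HR} for local diffusion with slowly decaying data, and by Roquejoffre and Tarfulea \cite{RT} for the fractional Laplacian, together with a limit profile. Both proofs rest on the linearization at $0$, which carries no growth under an Allee effect. (The flattening estimate of \cite{BCL} is a lower bound on the far tail, and does not concern the transition zone.) To our knowledge, neither the profile nor the width of an accelerating front of \eqref{eq} with an Allee effect has been determined.

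\medskip

Our aim is to answer the second question. We show that the absence of waves is \emph{equivalent} to flattening, with no assumption on the tails of $J$ or on the behavior of $f$ near $0$. The role of the wave profile is then played by the increasing solution of
\begin{equation}\label{theta}
\theta'=f(\theta),\qquad \theta(0)=\tfrac12 .
\end{equation}
In the regime \eqref{gamma}, we prove that the front is a copy of $\theta$ stretched by its own instantaneous speed. For localized data it is moreover unique and globally stable, up to shifts in time.

\section{Assumptions and main results}

We begin with the general setting. No symmetry is required anywhere.

\begin{assumption}[Kernel and nonlinearity]\label{ass:Jf}
$J\ge0$ has total mass $1$ and is bounded below by a positive constant near the origin. The function $f\in C^1([0,1])$ satisfies $f(0)=f(1)=0$ and $f>0$ on $(0,1)$.
\end{assumption}

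\begin{assumption}[Initial datum]\label{ass:u0}
$u$ solves \eqref{eq} with a uniformly continuous datum $u_0\ge0$ such that $\sup u_0<1$, and one of the following holds.
\begin{itemize}
\item[(F)] Front like case: $N=1$, $\liminf_{x\to-\infty}u_0(x)>0$, and $u_0$ vanishes near $+\infty$. We set $\rho(x):=\max(x,0)$ and $\Sp:=\{1\}$.
\item[(L)] Localized case: $N\geq1$, $u_0$ has compact support, and $u(t,\cdot)\to1$ locally uniformly. We set $\rho(x):=|x|$, and $\Sp$ is the unit sphere.
\end{itemize}
\end{assumption}

Invasion is assumed in (L) because small data may die out. When there is no wave, it holds as soon as $u_0\ge3/4$ on a large enough ball, see Section \ref{s:acc}.

\begin{defi}[Travelling wave]
A travelling wave in the direction $e$ is a solution $V(x\cdot e-ct)$ of \eqref{eq}, with $c\in\R$, $V$ nonincreasing, $V(-\infty)=1$ and $V(+\infty)=0$.
\end{defi}

\begin{theo}[Travelling waves or flattening]\label{th:alt}
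Let Assumptions \ref{ass:Jf} and \ref{ass:u0} hold. The following are equivalent.
\begin{itemize}
\item[(i)] There is no travelling wave in any direction $e\in\Sp$.
\item[(ii)] For all $c>0$, $\ \inf_{\rho(x)\le ct}u(t,x)\to1$ as $t\to\infty$.
\item[(iii)] For all $\ep,R>0$ there is $t_0$ such that
$$u(t+T,y)\ge u(t,x)\qquad\text{whenever } t\ge t_0,\ T\ge\ep,\ |x-y|\le R .$$
\item[(iv)] For all $R>0$, $\ \sup_{|x-y|\le R}|u(t,x)-u(t,y)|\to0$ as $t\to\infty$.
\end{itemize}
In that case, with $\tau(x):=\inf\{t\ge0: u(s,x)>\frac12\text{ for all }s>t\}$,
\begin{equation}\label{universal}
\sup_{x\in\R^N}\big|u(t,x)-\theta(t-\tau(x))\big|\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{theo}

The equivalence of (i) and (ii) belongs essentially to the theory of Weinberger \cite{W} and Yagisita \cite{Y}. The main point is that (ii), a statement on average speeds, implies (iii). The latter says that all the level sets move arbitrarily fast over arbitrarily short time intervals, uniformly in the level.

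If $0$ and $1$ are non degenerate, the method applies to all monotone solutions.

\begin{theo}[Liouville property and stretching]\label{th:liouville}
Let Assumption \ref{ass:Jf} hold with $N=1$, $f'(0)>0>f'(1)$, and $\int J(y)e^{\eta y}dy=\infty$ for all $\eta>0$. Then every solution $u:\R\times\R\to[0,1]$ which is nonincreasing in $x$ is independent of $x$. Moreover (iv) holds for every nonincreasing datum $u_0:\R\to[0,1]$. The same is true if $J*u-u$ is replaced by $-(-\Delta)^{\sigma/2}u$, $0<\sigma<2$.
\end{theo}

Property (iv) forces the distance between any two level sets to tend to infinity. Hence both conjectures of \cite{GHR} hold for the convolution and fractional equations considered there, under the additional condition $f'(1)<0$. We do not treat the nonlinear diffusions which also fall within the framework of \cite{GHR}.

\medskip

We now come to the weak Allee effect. We write $\jap x:=1+|x|$, and $a\asymp b$ when $a/b$ lies between two positive constants.

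\begin{assumption}[Algebraic tails and weak Allee effect]\label{ass:alg}
There are $\sigma,r,\delta_0>0$ and $\beta>1$ such that \eqref{gamma} holds, $J$ is of class $C^1$,
$$
J\asymp\jap x^{-N-\sigma},\qquad |\nabla J|\le C\jap x^{-1}J,\qquad |x\cdot\nabla J+(N+\sigma)J|\le C\jap x^{-\delta_0}J,
$$
$f'(u)=r\beta u^{\beta-1}(1+O(u^{\delta_0}))$ as $u\to0$, and $f'(1)<0$. The datum $u_0$ is of class $C^1$ and $\jap x|\nabla u_0|$ is bounded.
\end{assumption}

For instance $f(u)=ru^\beta(1-u)$, and $J$ is a smooth positive density equal to $a(x/|x|)|x|^{-N-\sigma}$ for large $|x|$.

\begin{theo}[Profile, width and speed of the front]\label{th:profile}
Let Assumptions \ref{ass:Jf}, \ref{ass:u0} and \ref{ass:alg} hold. There is $\delta>0$ such that, for large $t$,
\begin{equation}\label{twoode}
\|\partial_tu-f(u)\|_\infty+\Big\|\partial_tu+\frac\gamma t\,x\cdot\nabla u\Big\|_\infty\le Ct^{-\delta},\qquad \|\nabla u\|_\infty\asymp t^{1-\gamma}.
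\end{equation}
For $\lambda\in(0,1)$, large $t$ and $e\in\Sp$, there is a unique $X_\lambda(t,e)>0$ such that $u(t,X_\lambda e)=\lambda$. There is a positive Lipschitz function $X_*$ on $\Sp$, depending only on $J$, $f$ and the case (F) or (L), such that, with $w(t,e):=\gamma X_*(e)t^{\gamma-1}$ and uniformly in $e$,
\begin{equation}\label{width}
\partial_tX_\lambda=w\,(1+O(t^{-\delta})),\qquad X_\lambda-X_{\lambda'}=w\,(1+O(t^{-\delta}))\int_\lambda^{\lambda'}\frac{dv}{f(v)} .
\end{equation}
Finally,
\begin{equation}\label{profile}
\sup_{e\in\Sp,\ \xi\ge0}\Big|u(t,\xi e)-\theta\Big(\frac{X_{1/2}(t,e)-\xi}{w(t,e)}\Big)\Big|\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{theo}

The transition zone thus has width of order $t^{\gamma-1}$. This differs from the width $t^{1/\sigma}$ sketched in the introduction of \cite{BCL} (arXiv version), unless $\sigma(\beta-1)=1$. Integrating \eqref{width} gives $X_\lambda\sim X_*t^\gamma$, so that the invaded region has a star-shaped limit at scale $t^\gamma$. We do not compute $X_*$.

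\begin{theo}[Uniqueness and stability of the accelerating front]\label{th:stab}
Let $u$ and $\tilde u$ be two solutions satisfying Assumptions \ref{ass:Jf}, \ref{ass:u0} (L) and \ref{ass:alg}. Then there is $t_*\in\R$ such that
$$\|\tilde u(t,\cdot)-u(t+t_*,\cdot)\|_\infty\to0\qquad\text{as }t\to\infty .$$
\end{theo}

A localized invasion therefore retains a single number from its datum, the same in all directions. In particular, if $J$ is radial, it approaches a radial solution in the uniform norm. This is false in general for local diffusion \cite{R}.

Theorems \ref{th:alt} and \ref{th:liouville} are proved in Sections \ref{s:acc} and \ref{s:flat}. Section \ref{s:est} contains the estimates specific to algebraic tails. They lead to Theorem \ref{th:profile} in Section \ref{s:profile} and to Theorem \ref{th:stab} in Section \ref{s:stab}.

\section{Acceleration in the absence of waves}\label{s:acc}

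This section fixes some notation and proves (i)$\Rightarrow$(ii). Set
$$Lv:=J*v-v,\qquad P_t:=e^{tL}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n},\qquad M:=\|f'\|_\infty ,$$
and fix $R_0$ such that $u_0$ is supported in $\{\rho\le R_0\}$. We use the comparison principle in the following form, which follows from Gronwall's lemma for $\sup_xz_+$. Let $z_+$ be bounded on bounded time intervals and locally Lipschitz in $t$. If $z\le0$ initially, and $\partial_tz\le Lz+Cz$ wherever $z>0$, then $z\le0$. In particular, any two solutions satisfy
\begin{equation}\label{contraction}
|u(t)-v(t)|\le e^{Mt}P_t|u(0)-v(0)| .
\end{equation}
Comparing with $\theta$, we deduce that
\begin{equation}\label{ode}
u(t_0,\cdot)\ge\theta(s)\text{ on }B_R(x_0)\quad\Longrightarrow\quad u(t_0+t,x_0)\ge\theta(s+t)-o(1)\ \text{ as }R\to\infty,
\end{equation}
where the error is independent of $u$ and locally uniform in $t\geq 0$.

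\begin{prop}[Spreading at any speed]\label{prop:spread}
Let Assumption \ref{ass:Jf} and (i) hold. For each $c>0$ there is $k$ such that every continuous solution with $u(0,\cdot)\ge3/4$ on $\{\rho\le k\}$ satisfies $u\ge1/2$ on $\{\rho(x)\le ct\}$.
\end{prop}

\begin{proof}
We use a version of Weinberger's recursion \cite{W,Y}. The operators
$$F[v]:=J*v+Mv+f(v),\qquad \mathcal Tv(t,x):=\int_0^\infty e^{-(M+1)s}F[v(t-s,\cdot)](x)\,ds$$
preserve order. A solution extended by $0$ for $t<0$ satisfies $u\ge\mathcal Tu$.

\step{Step one.} Fix $e\in\Sp$. On functions of $\xi=x\cdot e-ct$ with values in $[0,1]$, the operator $\mathcal T$ preserves monotonicity, and $\mathcal TV$ is $(M+1)/c$-Lipschitz. For $0<\lambda\le1/2$, let $V^\lambda$ be the increasing limit of
$$V_0:=0,\qquad V_{j+1}:=\max(\lambda\one_{\{\xi<0\}},\mathcal TV_j).$$
It is nonincreasing and $V^\lambda=\max(\lambda\one_{\{\xi<0\}},\mathcal TV^\lambda)$. Letting $\xi\to\pm\infty$ gives $V^\lambda(-\infty)=1$ and $V^\lambda(+\infty)\in\{0,1\}$.

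Suppose $V^{1/2}(+\infty)=0$. Then $V^\lambda(+\infty)=0$ for all $\lambda$, and we may translate $V^\lambda$ so that $\mathcal TV^\lambda(0)=1/2$. Since $|V^\lambda-\mathcal TV^\lambda|\le\lambda$, Ascoli's theorem provides, as $\lambda\to0$, a nonincreasing $V=\mathcal TV$ with $V(0)=1/2$. This is a travelling wave, which is excluded. Hence $V^{1/2}\equiv1$.

\step{Step two.} Assume that the conclusion fails. By \eqref{ode}, for each $n$ we find a solution $u_n$, larger than $1/2$ on $\{\rho(x)\le n+ct\}$ up to a first time $t_n\ge n$, at which $u_n(t_n,x_n)=1/2$ for some $x_n$ with $\rho(x_n)\le n+ct_n$. (In case (F), \eqref{ode} also excludes a contact at $x=-\infty$.) Take $e=1$ in case (F). In case (L), write $x_n=|x_n|e_n$ and extract so that $e_n\to e$. For $t\le0$ put
$$v(t,y):=\liminf_{n\to\infty}u_n(t_n+t,x_n+y).$$
Then $v\ge1/2$ on $\{y\cdot e<ct\}$, and $v\ge\mathcal Tv$ by Fatou's lemma. By induction $v\ge V_j(y\cdot e-ct)$ for all $j$, with $\lambda=1/2$. Thus $v\equiv1$, whereas $v(0,0)=1/2$.
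\end{proof}

The proposition applies to a space-time translate of our solution: by assumption in case (L), and by \eqref{ode} in case (F). As $c$ is arbitrary, one more use of \eqref{ode} gives (ii).

\section{Flattening}\label{s:flat}

This section completes the proof of Theorem \ref{th:alt} and proves Theorem \ref{th:liouville}. We slide the solution against itself in time, as Berestycki and Hamel \cite{BH} and Grenier and Hamel \cite{GrH} did to prove monotonicity in time for local equations. The difficulty is that the contact may occur where $u\to0$. We overcome it with estimates that involve only differences of values of $u$, and with a telescoping sum in the spirit of the Choquet--Deny theorem \cite{CD}.

\subsection{A sliding argument}

A nonnegative difference $z$ of two solutions satisfies $|\partial_tz-Lz|\le Mz$. Hence $z(t)$ lies between $e^{\pm M(t-s)}P_{t-s}z(s)$ for $s\le t$, and in particular
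\begin{equation}\label{H0}
z(s,x)\le e^{(M+1)(t-s)}z(t,x).
\end{equation}
Since $J^{*n}$ is bounded below on $B_R$ for large $n$, we also have
\begin{equation}\label{H}
z(s,x)+J*z(s,x)+\int_{B_R(x)}z(s,y)\,dy\le C_{\ep,R}\,z(t,x)\qquad\text{if }\ \ep\le t-s\le1/\ep .
\end{equation}

We call a set of pairs $(T,a)\in[0,\infty)\times\R^N$ \emph{admissible} if there is $t_0$ such that $u(t+T,\cdot+a)\ge u(t,\cdot)$ for all $t\ge t_0$ and all pairs in the set. By comparison it is enough to check this at $t=t_0$. Sums and finite unions of admissible sets are admissible. We write
$$D_T(t,x):=u(t,x)-u(t-T,x).$$

\begin{prop}[From large shifts to small shifts]\label{prop:slide}
Let Assumption \ref{ass:Jf} hold, and let $0\le u\le1$ be a solution such that
\begin{itemize}
\item[(A)] for all $c>0$ there is $T_c$ such that $\{(T,a):T\ge T_c,\ |a|\le cT\}$ is admissible.
\end{itemize}
Then, for all $T>0$, the set $[T,\infty)\times\{0\}$ is admissible and, for large $t$,
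\begin{equation}\label{ut}
|\partial_tu|\le C_T\,(D_T+J*D_T).
\end{equation}
If moreover
\begin{itemize}
\item[(B)] for all $\ep>0$ there is a ball $B$ such that $\{\ep\}\times B$ is admissible,
\end{itemize}
then every pair $(T,a)$ with $T>0$ is admissible. For entire solutions, the statement remains true if all the inequalities are understood for all $t\in\R$.
\end{prop}

\begin{proof}
All times below are large enough, or arbitrary if $u$ is entire.

\step{Step one: a bound on the time derivative.} Suppose that $[T,\infty)\times\{0\}$ is admissible. We prove \eqref{ut}, with $C_T$ locally bounded for $T>0$. Let $s'\in[s-T,s]$ and $T':=s'-s+2T\in[T,2T]$. From \eqref{H0}, the inequality $3T-T'\ge T$, and \eqref{H0} again,
$$
0\le u(s')-u(s-2T)=D_{T'}(s')\le CD_{T'}(s)\le CD_{3T}(s)=C\sum_{k=0}^2D_T(s-kT)\le C'D_T(s).
$$
Thus $|u(s)-u(s')|\le C'D_T(s)$ on $\R^N$. The equation then gives
$$|\partial_tu(s)-\partial_tu(s')|\le C(D_T+J*D_T)(s).$$
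For each $x$ there is $s'\in[s-T,s]$ with $\partial_tu(s',x)=D_T(s,x)/T$, and \eqref{ut} follows.

\step{Step two: shifts in time.} Let $T^*$ be the infimum of the $T>0$ for which $[T,\infty)\times\{0\}$ is admissible. It is finite by (A). Suppose $T^*>0$ and take $T\in(T^*,2T^*]$. By \eqref{ut} and \eqref{H}, we have $|\partial_tu(s,x)|\le CD_T(t,x)$ for $s\in[t-T,t-T/2]$, with $C$ independent of $T$. For $0\le h\le h_0:=\min(T^*/2,1/C)$ this yields
$$u(t-T+h,x)\le u(t-T,x)+D_T(t,x)=u(t,x).$$
So $[T-h_0,\infty)\times\{0\}$ is admissible, which is absurd for $T$ close to $T^*$. Hence $T^*=0$.

\step{Step three: shifts in space.} Fix $a$, and let now $T^*$ be the infimum of the $T>0$ such that $(T,a)$ is admissible. It is finite by (A), and every $T>T^*$ has this property by Step two. Suppose $T^*>0$. Put $\ep:=T^*/4$, and take $B$ as in (B). For $T\in(T^*,2T^*]$, set
$$D(t,x):=u(t,x)-u(t-T,x')\ge0,\qquad x':=x-a .$$
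By (A) there is $n$, independent of $T$, such that $\{(nT-2\ep,na-b):b\in B\}$ is admissible. Hence, for $b\in B$,
\begin{align*}
\sum_{k=0}^{n-1}D(t-\ep-kT,x'+b-ka)&=u(t-\ep,x'+b)-u(t-\ep-nT,x'+b-na)\\
&\ge u(t-2\ep,x')-u(t-3\ep,x').
\end{align*}
We integrate over $b\in B$ and apply \eqref{H} to each term, which gives $D_\ep(t-2\ep,x')\le CD(t,x)$. By \eqref{ut} and \eqref{H} for $D_\ep$, it follows that
$$|\partial_tu(s,x')|\le C'D(t,x)\qquad\text{for } s\in[t-T,t-T+\ep]\subset[t-8\ep,t-3\ep],$$
with $C'$ independent of $T$. With $h:=\min(\ep,1/C')$ we obtain $u(t-T+h,x')\le u(t,x)$. Thus $(T-h,a)$ is admissible, again a contradiction for $T$ close to $T^*$.
\end{proof}

\subsection{Proof of the alternative}

\begin{proof}[Proof of Theorem \ref{th:alt}]
\step{(ii)$\Rightarrow$(iii).} Since $\sup u_0<1$, (ii) gives $u(T,\cdot+a)\ge u_0$ for large $T$ and $|a|\le cT$. This is (A).

To prove (B), fix $\ep>0$. By (ii) there are $\eta>0$ and a multiple $T$ of $\ep$ such that $u_0\le(1-\eta)u(T)$. Then $D_T(T)\ge\eta u(T)\ge\eta P_Tu_0$, so that $D_T(t)\ge\eta e^{-Mt}P_tu_0$ for $t\ge T$. On the other hand $D_T$ is a sum of time translates of $D_\ep$, which is nonnegative for large times. So $D_T\le CD_\ep$ by \eqref{H0}, and
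\begin{equation}\label{Dlow}
D_\ep(t)\ge C^{-1}e^{-Mt}P_tu_0\qquad\text{for large }t .
\end{equation}
Fix such a $t$, and let $m$ be the modulus of continuity of $u_0$. Since $P_\ep u_0$ is bounded below on $\{\rho\le R_0+1\}$, \eqref{contraction} and \eqref{Dlow} give, for $|b|\le1$,
$$|u(t,\cdot-b)-u(t,\cdot)|\le e^{Mt}m(|b|)P_t\one_{\{\rho\le R_0+1\}}\le C_t\,m(|b|)D_\ep(t+\ep).$$
For small $|b|$ this reads $u(t,\cdot-b)\le u(t+\ep,\cdot)$, which is (B).

Now cover $\overline{B_R}$ by finitely many balls $a_i+B$. By Proposition \ref{prop:slide}, the sets $\{(\ep,a_i)\}$, $\{\ep\}\times B$ and $[\ep,\infty)\times\{0\}$ are admissible. Their sums cover $[3\ep,\infty)\times\overline{B_R}$, and (iii) follows.

\step{(iii)$\Rightarrow$(iv).} This is clear, since $\partial_tu$ is bounded.

\step{(iv)$\Rightarrow$(i).} From (iv) we get
\begin{equation}\label{Lu0}
\|\partial_tu-f(u)\|_\infty=\|Lu\|_\infty\to0 .
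\end{equation}
Let $e\in\Sp$ and $R>0$. For large $t$, $u(t,x)\ge1/2$ implies $u(t+1,x)\ge\theta(1)-o(1)$, and then $u(t+1,x+Re)\ge1/2$. Such points $x$ exist, by Assumption \ref{ass:u0} and \eqref{ode}. So the set $\{u\geq1/2\}$ advances at least at speed $R$ in the direction $e$, for every $R$. If there were a wave in this direction, one of its translates would lie above $u_0$, hence above $u$, which is impossible.

\step{Proof of \eqref{universal}.} Given a small $\eta>0$, choose $T$ with $\theta(-T)<\eta$ and $\theta(T)>1-\eta$. If $\tau(x)$ is large, \eqref{Lu0} and Gronwall's lemma show that $u(t,x)-\theta(t-\tau(x))$ is arbitrarily small for $|t-\tau(x)|\le T$. By \eqref{Lu0}, at large times $u(\cdot,x)$ can cross the levels $\eta$ and $1-\eta$ only upwards. So both functions are below $\eta$ at large times before this window, and above $1-\eta$ after it. Where $\tau$ stays bounded, both functions tend to $1$ uniformly, again by \eqref{Lu0}.
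\end{proof}

\subsection{Monotone solutions}

\begin{proof}[Proof of Theorem \ref{th:liouville}]
Choose $\kappa>0$ and $\lambda_*\in(1/2,1)$ such that
\begin{equation}\label{stable}
f'\le-\kappa\quad\text{on }[\lambda_*,1],
\end{equation}
and $\eta>0$ such that $\tilde f(v):=\eta v(1-v)\le f(v)$. Let $v$ solve \eqref{eq} with the nonlinearity $\tilde f$ and a front like datum below $\lambda_*\one_{(-\infty,0]}$. By \cite{Y}, there is no wave in the direction $e=1$ when $\tilde f'(0)>0$ and $J$ has no exponential moment on the right. So (ii) gives $v(T,a)\ge\lambda_*$ for $T\ge T_c$ and $|a|\le cT$.

Let $u$ be entire and nonincreasing in $x$. Given $(t,x)$, put $\lambda:=\min(u(t,x),\lambda_*)$. By concavity of $\tilde f$, the function $(\lambda/\lambda_*)v$ is a subsolution of \eqref{eq}, and it starts below $u(t,x+\cdot)$. Hence
$$u(t+T,x+a)\ge\min(u(t,x),\lambda_*)\qquad\text{for }T\ge T_c,\ |a|\le cT.$$
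Wherever $z:=u-u(\cdot+T,\cdot+a)$ is positive, both terms are thus at least $\lambda_*$, and $\partial_tz\le Lz-\kappa z$. Therefore $z(t)\le e^{-\kappa(t-s)}$ for all $s<t$, that is $z\le0$. This is (A). Property (B) holds with $B=(-1,0)$, by monotonicity in $x$ and the first part of Proposition \ref{prop:slide}. So $u(t+T,x+a)\ge u(t,x)$ for all $T>0$ and all $a$. Letting $T\to0$, we see that $u$ is independent of $x$.

Suppose that (iv) fails for a nonincreasing datum, along points $(t_n,x_n)$. By Helly's theorem and uniform continuity in time, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges pointwise to a monotone entire solution which depends on $x$. This has just been excluded.

\step{The fractional case.} The kernel of $P_t=e^{-t(-\Delta)^{\sigma/2}}$ satisfies the classical bounds $P_t\asymp\jap x^{-1-\sigma}$, locally uniformly in $t>0$, and $|\partial_tP_t|\le CP_t/t$. Let $z$ be a difference of two solutions, nonnegative after time $s-2$. Then $z(t)\asymp P_1z(s-2)$ for $t\ge s-1$ with $t-s$ bounded. This gives \eqref{H0} up to a constant for bounded $t-s$, and \eqref{H} without the term $J*z$. Duhamel's formula from time $s-1$ also gives, for $0<h\le1$,
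$$|z(s+h)-z(s)|\le C\Big(h+\int_0^1\log(1+h/t)\,dt\Big)z(s)\le C\sqrt h\,z(s).$$
In Step one of Proposition \ref{prop:slide}, we apply this to $D_{T'}$ in the identity
$$u(s+h)-u(s)=\frac1T\int_T^{2T}\big(D_{T'}(s+h)-D_{T'}(s)\big)\,dT'+\frac1T\int_0^hD_T(s-T+t)\,dt .$$
Since $D_{T'}(s)\le CD_T(s)$, we get $|u(s+h)-u(s)|\le C\sqrt h\,D_T(s)$. This replaces \eqref{ut}, which Steps two and three use only to bound such increments. Finally, $v(t,\cdot)\to1$ uniformly on $\{|x|\le e^{\eta' t}\}$ for some $\eta'>0$, by \cite{CR}. The rest of the proof is unchanged.
\end{proof}

\section{Estimates for algebraic tails}\label{s:est}

From now on Assumptions \ref{ass:Jf}, \ref{ass:u0} and \ref{ass:alg} hold, $c$ and $C$ are positive constants, and estimates are meant for large $t$. The purpose of this section is to measure every term of the equation against
$$p:=\partial_tu,\qquad\text{which solves }\ \Lin p=0,\qquad \Lin:=\partial_t-L-f'(u).$$
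We take $\kappa,\lambda_*$ as in \eqref{stable}, and $\lambda_0\in(0,1/2)$ such that $f'\ge0$ on $[0,\lambda_0]$. We set $\omega:=1/(\beta-1)$, so that $\gamma\sigma=1+\omega$, and fix $\nu$ with
$$1/\gamma<\nu<\min(\sigma,1).$$
Then $\int J|y|^\nu<\infty$. In particular $L|x|^\nu\le C$ and $\int_{|y|\le R}J|y|\le CR^{1-\nu}$.

Let $\mu:=\sigma$ in case (F), $\mu:=N+\sigma$ in case (L), and
$$E(t,x):=t^{-\gamma\sigma}\big(1+t^{-\gamma}\rho(x)\big)^{-\mu},\qquad J_t(y):=(t^\gamma+|y|)^{-N-\sigma}.$$
The function $E$ measures the flux of long jumps out of the invaded region. We have $J\ge cJ_t$, and $J\le C_\ep J_t$ for $|y|\ge\ep t^\gamma$. By scaling to $t=1$, one checks that for each $k>0$
\begin{equation}\label{E}
J_t*\one_{\{\rho\le kt^\gamma\}}\asymp E,\qquad J_t*E\le Ct^{-\gamma\sigma}E,\qquad |\nabla E|\le Ct^{-\gamma}E .
\end{equation}
Hence $E$ varies by a bounded factor on balls of radius $t^\gamma$, and $|LE|\le Ct^{-\gamma\nu}E$. Finally $J*J\le CJ$, so that, locally uniformly in $t>0$,
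\begin{equation}\label{Pt}
P_tv\asymp v+J*v\quad\text{for }v\ge0,\qquad u(t)\asymp P_tu_0\asymp(1+\rho)^{-\mu}.
\end{equation}

\subsection{Position of the front}

The order $t^\gamma$ is the one found in \cite{AC,BCL,ZZ}. Their settings do not include ours, so we give a proof.

\begin{lem}[A local lower bound]\label{lem:local}
Let $z\ge0$ be bounded, $z_0\ge0$, $k(t)\ge0$ and $A:=z_0+\int_0^Tk$. Assume that $z(0,\cdot)\ge z_0$ on $B_R(x_0)$, and that $\partial_tz\ge Lz+k(t)$ at the points of $[0,T]\times B_R(x_0)$ where $z<A$. Then $z(T,x_0)\ge A(1-CTR^{-\nu})$.
\end{lem}

\begin{proof}
Compare $z$ with $z_0+\int_0^tk-AR^{-\nu}(|x-x_0|^\nu+Ct)$, which is at most $A$ and is nonpositive outside $B_R(x_0)$.
\end{proof}

\begin{lem}[Position and tail]\label{lem:position}
There are $c_0,K>0$ such that $u\to1$ uniformly on $\{\rho\le c_0t^\gamma\}$ and $u\le CtE$ on $\{\rho\ge Kt^\gamma\}$. In particular $\min(u,t^{-\omega})\le CtE$ everywhere.
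\end{lem}

\begin{proof}
\step{Lower bound.} Let $u\ge\lambda$ on a ball at some time, with $\lambda\le1/2$. We have $f\ge c\lambda^\beta$ on $[\lambda/2,3\lambda/2]$. Apply Lemma \ref{lem:local} twice, with $T=\lambda^{1-\beta}/(2c)$ and $R=CT^{1/\nu}$. With $k=0$ it gives $u\ge\lambda/2$ during the time $T$. With $k=c\lambda^\beta$ it then gives $u\ge5\lambda/4$ after the time $T$, on a ball whose radius has decreased by $2R$. Iterating, we reach the level $1/2$ in a time at most $C\lambda^{1-\beta}$, at the cost of $C\lambda^{(1-\beta)/\nu}$ on the radius.

Now suppose $u(t_1,\cdot)\ge1/2$ on $\{\rho\le R\}$ with $R$ large, and put $T:=R^{1/\gamma}\ll R^\nu$. By Lemma \ref{lem:local}, $u\ge1/4$ on $\{\rho\le R/2\}$ during a time $cR^\nu$. On $\{\rho\le4R\}$ and where $u<1/8$, the function $z:=\min(u,1/8)$ then satisfies
$$\partial_tz\ge Lz+J*(u-z)\ge Lz+cR^{-\sigma}.$$
So $u(t_1+T,\cdot)\ge cTR^{-\sigma}=cT^{-\omega}$ on $\{\rho\le3R\}$. By the previous paragraph, $u\ge1/2$ on $\{\rho\le2R\}$ at some time in $[t_1+T,t_1+CT]$. This doubling can be started for a translate of $u$, and iterated. It yields $u\ge1/4$ on $\{\rho\le ct^\gamma\}$, and \eqref{ode} concludes.

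\step{Upper bound.} We first use the supersolution of \cite{AC}. Let $\zeta:=\rho^{1/\gamma}-C_1(1+t)$ and $\bar u:=\max(\zeta,1)^{-\omega}$. Since $\zeta(t,x-y)\ge\zeta(t,x)-|y|^{1/\gamma}$, splitting the integral at $|y|=(\zeta/2)^\gamma$ gives $L\bar u+f(\bar u)\le C\zeta^{-\omega-1}$ where $\zeta>1$. Hence $u\le\bar u$ if $C_1$ is large. For $K$ large it follows that, on $\{\rho\ge Kt^\gamma/2\}$,
$$u\le t^{-\omega},\qquad f(u)\le\frac u{4t},\qquad\text{and also }\ \partial_t(tE)\ge\frac34E .$$
For $A$ large, $z:=u-AtE-\one_{\{\rho\le Kt^\gamma/2\}}$ can only be positive where $\rho>Kt^\gamma$. There, by \eqref{E},
$$\partial_tz\le Lz+\frac z{4t}+\Big(CAt^{1-\gamma\nu}+C-\frac A2\Big)E .$$
We fix a large starting time, and then $A$ so large that the last term is negative and that $z\le0$ at this time, see \eqref{Pt}. Hence $z\le0$.
\end{proof}

In particular (ii) holds, and Theorem \ref{th:alt} applies. Comparing $u(T)$ with translates of $u_0$, we also find $c_1,T_1>0$ such that
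\begin{equation}\label{order}
u(t-T,y)\le u(t,x)\qquad\text{if }\ T_1\le T\le t,\quad|x-y|\le c_1T^\gamma .
\end{equation}

\subsection{The time derivative controls the equation}

\begin{lem}[Monotonicity in time]\label{lem:mono}
There is $t_0$ such that $0<p\le Cu$ and $J*p\le Cp$ for $t\ge t_0$. Moreover $p\asymp(1+\rho)^{-\mu}$ locally uniformly in $t\geq t_0$.
\end{lem}

\begin{proof}
From $D_1(t)\asymp P_1D_1(t-1)$ and \eqref{Pt} we get $J*D_1\le CD_1$. Then \eqref{ut} and $\Lin p=0$ give $|p|+|\partial_tp|\le CD_1$. For $\ep=1/n$ and large $t$, \eqref{H0} shows that $D_1\le e^{M+1}D_\ep/\ep$. By Taylor's formula,
$$p\ge D_\ep/\ep-C\ep D_1\ge(e^{-M-1}-C\ep)D_1,$$
with $C$ independent of $\ep$. So $p\asymp D_1$ for large $t$. We conclude by $D_1\le u$, \eqref{Dlow} and \eqref{Pt}.
\end{proof}

The next lemma shows that there is no cancellation in $Lu+f(u)$ ahead of the front. We write $|L|u(t,x):=\int J(y)|u(t,x-y)-u(t,x)|\,dy$.

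\begin{lem}[No cancellation]\label{lem:nocancel}
On $\{u\le\lambda_*\}$ we have $|L|u+f(u)+u/t+E\le Cp$.
\end{lem}

\begin{proof}
Let $G(t,x):=\int J(y)(u(t,x)-u(t,x-y))_+dy$, and let $A(t)$ be the supremum of $G/p$ over the points $(s,y)$ with $t_0\le s\le t$ and $u(s,y)\le\lambda_0$. It is finite, by $G\le u$, \eqref{Pt} and Lemma \ref{lem:mono}. We show that it is bounded.

Fix $(t,x)$ with $t\ge t_0$ and $\lambda:=u(t,x)\le\lambda_1$, where $\lambda_1$ is chosen below. For $t_0\le s\le t$ define
$$R(s):=c_1\Big(\frac{t-s+T_2}4\Big)^\gamma,\qquad\psi(s,y):=1-\frac{|y-x|^\nu}{R(s)^\nu}-C_2(t-s+T_2)^{1-\gamma\nu}.$$
We choose $C_2$ so that $\partial_s\psi\le L\psi$, and then $T_2\ge T_1$ so that $\psi(t,x)\ge1/2$. Note that $\psi\le0$ outside $\Omega:=\{|y-x|<R(s)\}$. In $\Omega$, \eqref{order} and $p\le Cu$ give
$$u(s,y)\le u(t+T_2,x)\le e^{CT_2}\lambda_1\le\lambda_0,$$
if $\lambda_1$ is small. Therefore $\partial_sp\ge Lp$ and $(\partial_s-L)(\lambda-u)_+\ge-p-G\ge-(1+A(t))p$ in $\Omega$. For $s_0\in[t_0,t]$ and $k\ge0$, the nonnegative function
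$$z:=(\lambda-u)_++\big[k+(1+A(t))(s-s_0)\big]p,\qquad s_0\le s\le t,$$
thus satisfies $\partial_sz\ge Lz$ in $\Omega$. Comparison with a multiple of $\psi$ yields
$$z(t,x)\ge\tfrac12\inf\{z(s_0,y):|y-x|<R(s_0)\}.$$
We use this in two ways.

$\bullet$ Take $s_0=t_0$, and $k$ such that $u(t_0)\le kp(t_0)$. Then $z(s_0)\ge\lambda$, so that
\begin{equation}\label{c1}
u(t,x)\le C(1+A(t))\,t\,p(t,x).
\end{equation}

$\bullet$ Take $k=0$ and $s_0=t-2T\ge t_0$, with $T\ge T_2$. Then $R(s_0)\le c_1T^\gamma$, and \eqref{order} gives
\begin{equation}\label{c2}
u(t,x)-u(t-T,x)\le4(1+A(t))\,T\,p(t,x).
\end{equation}

Given $y$, let $T:=\max(T_2,(|y|/c_1)^{1/\gamma})$. If $t-2T\ge t_0$, we use $u(t,x-y)\ge u(t-T,x)$ and \eqref{c2}. Otherwise $t\le CT$, and we use \eqref{c1}. In both cases
$$u(t,x)-u(t,x-y)\le C(1+A(t))\jap y^{1/\gamma}p(t,x).$$
For $|y|\le R$, the left-hand side is also at most $C_Rp(t,x)$. This follows from \eqref{order}, from \eqref{H0} applied to $p$, and from $u(t_0)\le kp(t_0)$. Since $J\jap y^{1/\gamma}$ is integrable, a large $R$ gives $G\le(C+A(t)/2)p$ on $\{u\le\lambda_1\}$.

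On $\{\lambda_1\le u\le\lambda_*\}$ we have $p\ge c$, by \eqref{Lu0} for large times and by Lemma \ref{lem:mono} for bounded times. Hence $A(t)\le C+A(t)/2$, and $A$ is bounded. On $\{u\le\lambda_*\}$ we now have $|L|u+f(u)=p+2G\le Cp$, and $u\le Ctp$ by \eqref{c1}. Finally $|L|u\ge cJ*\one_{\{\rho\le c_0t^\gamma\}}\ge cE$ on this set.
\end{proof}

This provides barriers for the linearized operator. Set $q:=p+\one_{\{u>\lambda_*\}}$, so that $|L|u+u^\beta\le Cq$ everywhere.

\begin{lem}[Barriers]\label{lem:barrier}
There is $C$ with the following property. Let $T$ be large, $A\ge0$, $k(t)\ge0$, and let $a(t)>0$ satisfy $a'\ge-2a/t$. If $W$ is bounded on $[T,T']\times\R^N$, $\Lin W\le aq+kp$ there, and $W\le au+Ap$ at time $T$, then
$$W\le Ca(t)u+C\Big(A+\int_T^t(a+k)\Big)p\qquad\text{on }[T,T']\times\R^N .$$
\end{lem}

\begin{proof}
We have $\Lin(au)\ge a\,(f(u)-uf'(u)-2u/t)$. This is at least $\kappa a/4$ on $\{u>\lambda_*\}$, and at least $-Cap$ elsewhere by Lemma \ref{lem:nocancel}. Also $\Lin(b(t)p)=b'p$. So $C_1au+(A+\int_T^t(C_2a+k))p$ is a supersolution if $C_1$, and then $C_2$, are large.
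\end{proof}

\subsection{Gradient estimate}

\begin{lem}[Decay of the gradient]\label{lem:grad}
With $\delta_1:=\nu(\gamma-1)$,
$$|x||\nabla u|\le C(tp+u),\qquad|\nabla u|\le Ct^{1-\gamma}q,\qquad|L|u\le Ct^{-\delta_1}.$$
\end{lem}

\begin{proof}
The solution is of class $C^1$ and $\Lin\partial_ju=0$, so that $|\nabla u|\le e^{Mt}P_t|\nabla u_0|\le C_t\jap x^{-1}$. The kernel $H_{ij}:=\partial_j(x_iJ)$ has integral zero and $|H_{ij}|\le CJ$. An integration by parts gives
\begin{equation}\label{comm}
\Lin(x_i\partial_ju)=(x_iJ)*\partial_ju=H_{ij}*u=\int H_{ij}(y)\big(u(t,x-y)-u(t,x)\big)dy .
\end{equation}
On bounded time intervals the right-hand side is $O((1+\rho)^{-\mu})$, hence so is $x_i\partial_ju$. Thus $|x_i\partial_ju|\le C_Tp$ at any fixed large time $T$. The right-hand side is also bounded by $C|L|u\le Cq$, and Lemma \ref{lem:barrier} gives the first estimate.

On $\{u\le\lambda_*\}$ we have $|x|\ge c_0t^\gamma$ and $u\le Ctp$, so the second estimate holds there. On $\{u>\lambda_*\}$ we have $\Lin t^{1-\gamma}\ge0$, and it follows by comparison. The third one comes from $|u(t,x-y)-u(t,x)|\le C(t^{1-\gamma}|y|)^\nu$.
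\end{proof}

\subsection{Short jumps are negligible}

\begin{lem}[Upper bound on the time derivative]\label{lem:pup}
We have $p\le C(u^\beta+E)$.
\end{lem}

\begin{proof}
The time $t$ is fixed and large.

\step{Near the front.} Let $A:=1+\sup f(v)/v^\beta$. By \eqref{Lu0}, the closed set $\{p\ge Au^\beta\}$ lies in $\{u<1/4\}$. If it is not empty, let $\lambda=u(t,x)$ be the maximum of $u$ over it. By Lemma \ref{lem:grad}, $|\nabla u|\le Ct^{1-\gamma}\lambda^\beta$ on $\{\lambda<u\le2\lambda\}$. Hence
\begin{equation}\label{cone}
u(t,x-y)\le\lambda+Ct^{1-\gamma}\lambda^\beta|y|\qquad\text{for }|y|\le R:=ct^{\gamma-1}\lambda^{1-\beta}.
\end{equation}
Since $(\beta-1)\gamma\sigma=\beta$, we have
\begin{equation}\label{identity}
(t^{\gamma-1}\lambda^{1-\beta})^{-\sigma}=\lambda^\beta\,(\lambda^{1-\beta}/t)^{\sigma(\gamma-1)}.
\end{equation}
If $\lambda^{1-\beta}\le\ep_0t$, it follows that
$$\lambda^\beta\le Lu(t,x)\le Ct^{1-\gamma}\lambda^\beta R^{1-\nu}+CR^{-\sigma}\le C\big(t^{1-\gamma\nu}+\ep_0^{\sigma(\gamma-1)}\big)\lambda^\beta,$$
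which is impossible for a small fixed $\ep_0$. So $p\le Au^\beta$ on $\{u\ge\lambda_t\}$, where $\lambda_t:=(\ep_0t)^{-\omega}$.

\step{Far from the front.} Let $\Theta:=1+\sup_{\{u\le\lambda_t\}}p/E$, which is finite by Lemma \ref{lem:mono}. Write $u=u_1+u_2$ with $u_1:=\min(u,\lambda_t)$, and let $u(t,x)\le\lambda_t$.

$\bullet$ We have $u_1\le CtE$ and $|\nabla u_1|\le C\Theta t^{1-\gamma}E$. For $|y|\le t^\gamma$, therefore, $|u_1(t,x-y)-u_1(t,x)|\le CtE\,(\Theta t^{-\gamma}|y|)^\nu$. Using \eqref{E} for $|y|>t^\gamma$, we get $Lu_1\le C\Theta^\nu E$.

$\bullet$ The function $u_2$ vanishes at $x$ and outside a set $\{\rho\le Ct^\gamma\}$. As in \eqref{cone}, $u_2(t,x-y)\le Ct^{1-\gamma}t^{-\gamma\sigma}|y|$ for $|y|\le ct^\gamma$. Using \eqref{E} for the other $y$, we get $Lu_2\le CE$.

$\bullet$ Finally $f(u)\le Cu/t\le CE$ at $x$.

Adding up gives $\Theta\le C\Theta^\nu$, so $\Theta$ is bounded.
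\end{proof}

\begin{lem}[Short and long jumps]\label{lem:jumps}
There is $c_2\in(0,1)$ with the following property. At a point $(t,x)$ where $u\le1/4$, put $\ell:=\min(t,u^{1-\beta})$, $R:=c_2t^{\gamma-1}\ell$ and $U:=u+tE$. Then $u(t,\cdot)\le2U\le\lambda_*$ on $B_R(x)$, and
\begin{gather}
\int_{|y|\le R}J(y)|u(t,x-y)-u(t,x)|\,dy\le Ct^{1-\gamma\nu}p,\label{short}\\
\int_{|y|>R}J(y)\,dy\le C(\ell/t)^{\sigma(\gamma-1)}p\qquad\text{if }\ell<t .\label{long}
\end{gather}
\end{lem}

\begin{proof}
Since $tE\le t^{-\omega}$, we have $2U\le\lambda_*$ and $(tE)^\beta\le E$. By Lemmas \ref{lem:grad} and \ref{lem:pup},
$$|\nabla u|\le Ct^{1-\gamma}(u^\beta+E)(t,x)\qquad\text{on }B_{t^\gamma}(x)\cap\{u\le2U\}.$$
As $\ell(u^\beta+E)\le U$, the value $2U$ is not reached in $B_R(x)$ if $c_2$ is small. Now $u^\beta+E\le Cp$ by Lemma \ref{lem:nocancel}. So \eqref{short} follows from $\int_{|y|\le R}J|y|\le Ct^{\gamma(1-\nu)}$, and \eqref{long} from \eqref{identity}.
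\end{proof}

\section{The profile of the front}\label{s:profile}

This section proves Theorem \ref{th:profile}. In the spirit of B\'enilan and Crandall \cite{BC}, we apply the maximum principle to the generator of a scaling, although \eqref{eq} has no exact scaling. Set
$$Z:=tp+\gamma\,x\cdot\nabla u+g(u),\qquad g(v):=f(v)\int_v^{1/2}\frac{ds}{f(s)} .$$
We have $g'f-f'g=-f$. By Assumption \ref{ass:alg}, $g'(v)=\omega+O(v^{\delta})$ near $0$, and $|g'(v)|\le C|\log(1-v)|$ near $1$. Thus $g$ is Lipschitz on $[0,\lambda_*]$ and $\frac12$-H\"older on $[0,1]$, and $|g|\le Cf^{1/\beta}$. Here and below, $\delta\in(0,1/4)$ is a small exponent which may decrease from line to line.

\begin{prop}[Asymptotic self-similarity]\label{prop:Z}
We have $|Z|\le Ct^{-\delta}(tp+u)$.
\end{prop}

\begin{proof}
We have $\Lin(tp)=Lu+f(u)$ and $\Lin g(u)=g'(u)Lu-Lg(u)-f(u)$. Moreover $\sum_iH_{ii}=-\sigma J+\tilde H$, with $|\tilde H|\le C\jap y^{-\delta_0}J$. By \eqref{comm} and $\gamma\sigma=1+\omega$,
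\begin{equation}\label{LZ}
\Lin Z=(g'(u)-\omega)Lu+\gamma\int\tilde H(y)\big(u(t,x-y)-u(t,x)\big)dy-Lg(u).
\end{equation}
The value of $\gamma$ is precisely the one for which the coefficient of $Lu$ vanishes at $u=0$. We claim that
\begin{equation}\label{source}
|\Lin Z|\le Ct^{-\delta}q+Ct^{3/4}m(t)\,p,\qquad m(t):=t^{-\gamma N}\int_{|y|\le Kt^\gamma}p(t,y)\,dy .
\end{equation}
Since $p=\partial_tu>0$ and $0\le u\le1$, we have $\int_T^{2T}m\le C$, hence $\int^ts^{3/4}m(s)\,ds\le Ct^{3/4}$. Also $|Z|\le C_Tp$ at a fixed large time $T$. So \eqref{source} and Lemma \ref{lem:barrier} prove the proposition.

\step{Proof of \eqref{source} where $u^\beta\ge t^{-\delta_1/4}$.} From $-f(u)\le Lu\le1-u$ we get $|Lu|\le C(1-u)$, hence $|g'(u)Lu|\le C|Lu|^{1/2}$. Jensen's inequality gives $|Lg(u)|\le C(|L|u)^{1/2}$. By Lemma \ref{lem:grad}, $|\Lin Z|\le Ct^{-\delta_1/2}\le Ct^{-\delta_1/4}q$.

\step{Proof of \eqref{source} where $u^\beta<t^{-\delta_1/4}$.} Take $\ell$ and $R\ge c_2t^{\gamma-1}$ as in Lemma \ref{lem:jumps}. By Lemma \ref{lem:nocancel}, the first term of \eqref{LZ} and the part $|y|>R$ of the second one are $O(t^{-\delta}p)$. By \eqref{short}, so are the parts $|y|\le R$ of the last two terms. It remains to bound
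$$I:=\int_{|y|>R}J(y)\big(|g(u(t,x-y))|+|g(u(t,x))|\big)\,dy .$$
Let $\eta>0$ be small. If $\ell\le t^{1-\eta}$, then $I\le Ct^{-\eta\sigma(\gamma-1)}p$ by \eqref{long}. Otherwise $R\ge c_2t^{\gamma-\eta}$, and
\begin{equation}\label{I}
I\le Ct^{\eta(N+\sigma)}\big(J_t*|g(u)|+t^{-\gamma\sigma}u\big).
\end{equation}
Here $t^{-\gamma\sigma}u\le Ct^{-\omega}p$. To estimate the convolution, we distinguish three regions.

$\bullet$ On $\{\rho\ge Kt^\gamma\}$ we have $|g(u)|\le CtE$, by Lemma \ref{lem:position}.

$\bullet$ On $\{|y|\le Kt^\gamma\}$ we use $|g(u)|\le Cf(u)^{1/\beta}\le C(p+t^{-\delta_1})^{1/\beta}\le Ct^{-\delta}+Ct^{1/2}p$. For such $y$, we have $J_t(x-y)\le Ct^{-\gamma N}E(t,x)$.

$\bullet$ In case (F), on $\{y\le0\}$, we have $\partial_t(1-u)\le-\kappa(1-u)+Ct^{-\delta_1}$. Hence $1-u\le Ct^{-\delta_1}$ and $|g(u)|\le Ct^{-\delta}$.

By \eqref{E} and $E\le Cp$, we obtain $J_t*|g(u)|\le C(t^{-\omega}+t^{-\delta}+t^{1/2}m(t))\,p$, with $\delta$ independent of $\eta$. Choosing $\eta$ small in \eqref{I} completes the proof of \eqref{source}.
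\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
The upper bounds in \eqref{twoode} follow from Lemma \ref{lem:grad} and Proposition \ref{prop:Z}. For $\lambda$ in a compact subset of $(0,1)$, they show that on $\{u=\lambda\}$
$$\partial_tu=f(\lambda)(1+O(t^{-\delta})),\qquad x\cdot\nabla u=-\frac t\gamma f(\lambda)(1+O(t^{-\delta})).$$
Each ray $\R_+e$ therefore meets this set exactly once, and $c_0t^\gamma\le X_\lambda\le Kt^\gamma$ by Lemma \ref{lem:position}. This gives the lower bound on $\|\nabla u\|_\infty$. By the implicit function theorem,
$$\partial_t\log X_\lambda=\frac\gamma t(1+O(t^{-\delta})),\qquad\partial_\lambda\log X_\lambda=-\frac{\gamma}{tf(\lambda)}(1+O(t^{-\delta})),\qquad|\nabla_e\log X_\lambda|\le C .$$
The first relation gives $X_\lambda=X_*(e)t^\gamma(1+O(t^{-\delta}))$ for some $X_*>0$. By the second one $X_*$ does not depend on $\lambda$, and by the third one it is Lipschitz. Now \eqref{width} follows. So does \eqref{profile}, since $\theta^{-1}(\lambda)=\int_{1/2}^\lambda dv/f(v)$ and $u(t,\xi e)-\lambda$ has the sign of $X_\lambda-\xi$.

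Finally, two solutions in the same case (F) or (L) satisfy $\tilde u_0\le u(T)$ and $u_0\le\tilde u(T)$ for large $T$. By comparison they have the same $X_*$.
\end{proof}

\section{Stability of the accelerating front}\label{s:stab}

This section proves Theorem \ref{th:stab}, so we are in case (L). We begin with its linearized version.

\begin{prop}[Perturbations become time shifts]\label{prop:lin}
If $\Lin z=0$ and $|z|\le Cp$ for large $t$, then $z/p$ converges uniformly to a constant as $t\to\infty$.
\end{prop}

\begin{proof}
By comparison, $\sup_xz/p$ is nonincreasing and $\inf_xz/p$ is nondecreasing. Their difference tends to $0$ as soon as we find $\eta,c\in(0,1)$ and $\Gamma>1$ with the following property. For large $T$, if $\Lin z=0$ and $0\le z\le p$ for $t\ge\eta T$, then $z\ge cp$ on $\R^N$ or $p-z\ge cp$ on $\R^N$, at time $2\Gamma T$.

Let $B:=B_{c_0T^\gamma}$, and fix $\eta$ with $K\eta^\gamma\le c_0/2$. By Lemma \ref{lem:position}, $\int_B(u(T)-u(\eta T))\ge cT^{\gamma N}$. Replacing $z$ by $p-z$ if necessary, we may assume that
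$$\int_{\eta T}^T\int_Bz\ge cT^{\gamma N}.$$
The constants $\ep\in(0,1)$ and $\Gamma$ are fixed in Step two, and $T$ is large with respect to them.

\step{Step one: far ahead of the front.} Let $T\le t\le2\Gamma T$ and $u(t,x)^{1-\beta}\ge\ep t$. Put $R:=c_2\ep t^\gamma$. By Lemma \ref{lem:jumps} and $p>0$, we have $u\le\lambda_0$ on $[\eta T,t]\times B_R(x)$. In particular $B_R(x)$ does not meet $B$. On this cylinder, $\tilde z:=z\one_{\R^N\setminus B}$ satisfies
$$\partial_s\tilde z\ge L\tilde z+J*(z\one_B)\ge L\tilde z+ct^{-\gamma N}E(t,x)\int_Bz(s,y)\,dy .$$
Since $tR^{-\nu}$ is small, Lemma \ref{lem:local} gives $z\ge c_\Gamma E$ at $(t,x)$. At this point $p\le C_\ep E$, by Lemmas \ref{lem:position} and \ref{lem:pup}. Hence $p\le C_{\ep,\Gamma}\,z$.

\step{Step two: up to the front.} Let $W:=-x\cdot\nabla u$, so that $\Lin W\le C|L|u$ by \eqref{comm}. We bound $|L|u$ by Lemma \ref{lem:nocancel} and Step one where $u^{1-\beta}\ge\ep t$, by Lemma \ref{lem:grad} where $u>1/4$, and by Lemma \ref{lem:jumps} in between. This gives
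$$\Lin W\le\ep'q+C'z\quad\text{for }T\le t\le2\Gamma T,\qquad\ep':=C\ep^{\sigma(\gamma-1)},\quad C'=C'(\ep,\Gamma).$$
Also $W\le C_1(Tp+u)$ at time $T$. Apply Lemma \ref{lem:barrier} to $W-C'(t-T)z$, with $a(t):=\ep'+C_1(T/t)^2$. On $\{u\le\lambda_*\}$, where $u\le Ctp$, we get
$$W\le C'tz+C_3(\ep't+T)p,$$
with $C_3$ independent of $\ep$ and $\Gamma$. On the same set $g(u)\ge-Cp$, since $g\geq0$ on $[0,1/2]$. So Proposition \ref{prop:Z} gives $\gamma W=tp+g(u)-Z\ge tp/2$. We now fix $\ep$ small and $\Gamma$ large, and conclude that for some $c_3>0$
$$z\ge c_3p\quad\text{on }\{u\le\lambda_*\},\qquad\Gamma T\le t\le2\Gamma T .$$

\step{Step three: behind the front.} By \eqref{stable} and comparison, $c_3p-z\le Ce^{-\kappa(t-\Gamma T)}$ on the same time interval. The set $\{u>\lambda_*\}$ lies in $B_{Kt^\gamma}$, and $p\ge cE$ outside this ball. So $p\ge cJ*p\ge ct^{-2\gamma\sigma}$ on $\{u>\lambda_*\}$, by Lemma \ref{lem:mono}. Hence $z\ge c_3p/2$ everywhere at time $2\Gamma T$.
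\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Comparing both data with a third one above them, we may assume $u_0\le\tilde u_0$. For $s\in[0,1]$, let $u^s$ be the solution starting from $u_0+s(\tilde u_0-u_0)$. It satisfies our assumptions. Put $p^s:=\partial_tu^s$ and $z^s:=\partial_su^s$. Both solve the equation linearized at $u^s$. By \eqref{contraction}, \eqref{Pt} and the equation,
$$|z^s|\le C_t\jap x^{-N-\sigma},\qquad|p^s-p^{s'}|\le C_t|s-s'|\jap x^{-N-\sigma}.$$
Given $s$, Lemma \ref{lem:mono} thus provides a time at which $p^{s'}>0$ and $|z^{s'}|\le Cp^{s'}$ for all $s'$ near $s$. These inequalities persist afterwards. By compactness, they hold for all $s'\in[0,1]$ after a common time, with a common constant.

For large $|x|$, the arrival time $\tau^s(x)$ of $u^s$ is then the only time at which $u^s(\cdot,x)=1/2$. It tends to infinity with $|x|$, and the implicit function theorem gives
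$$\tau^0(x)-\tau^1(x)=\int_0^1\frac{z^s}{p^s}(\tau^s(x),x)\,ds .$$
By Proposition \ref{prop:lin} and dominated convergence, this has a limit $t_*$ as $|x|\to\infty$. Hence $\theta(t-\tau^1(x))-\theta(t+t_*-\tau^0(x))\to0$ uniformly in $x$ as $t\to\infty$, and \eqref{universal} concludes the proof.
\end{proof}

\end{document}
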